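\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\OSp}{\mathrm{OSp}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\Vect}{\mathbf{Vec}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
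\newcommand{\cW}{\mathcal{W}}

\title[Morita duals of semisimple tensor categories]{Morita duals of semisimple tensor categories and the supergroup $\OSp(1|2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic zero, a Morita dual of a fusion category is semisimple. We show that this fails for semisimple tensor categories with infinitely many simple objects, and that every failure is the image of a single example in the category of representations of $\OSp(1|2)$. As applications, we construct a cosemisimple Hopf algebra and a non-cosemisimple co-Frobenius Hopf algebra with monoidally equivalent module categories. We also obtain one Frobenius tensor category over which every finite-dimensional self-injective algebra gives an exact module category.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero. A tensor category is called \emph{Frobenius} if its simple objects have injective hulls \cite{ACE}. Finite tensor categories, semisimple tensor categories and comodule categories of co-Frobenius Hopf algebras are examples. Using Nakayama functors, Shibata and Shimizu \cite{SS} carried the Radford $S^4$-formula and several of its consequences from the finite case to this setting.

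The best-known consequence of Radford's formula is the theorem of Larson and Radford \cite{LR1,LR2}: a finite-dimensional Hopf algebra over $\kk$ is semisimple if and only if it is cosemisimple. Its categorical form, due to Etingof, Nikshych and Ostrik \cite{ENO}, says that every Morita dual of a fusion category is semisimple. Since the $S^4$-formula holds in every semisimple tensor category, one may ask whether this theorem does too.

The question needs a finiteness condition. For instance, the dual of the category of $\mathbb{Z}$-graded vector spaces with respect to the forgetful functor is the non-semisimple category $\Rep(\mathbb{Z})$, but that duality is given by an algebra of infinite length. By a \emph{Morita dual} of a semisimple tensor category $\cS$ we therefore mean the category ${}_R\cS_R$ of bimodules over a connected semisimple algebra $R$ that is an object of $\cS$ (Definition~\ref{def:dual}).

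The answer is still negative, and there is a universal counterexample. Let $\cO$ be the category of finite-dimensional representations of $\OSp(1|2)$ on which $-1\in\SL_2$ acts as the parity operator. It is semisimple. Let $A\in\cO$ be the algebra of functions on $\OSp(1|2)/\SL_2$, an exterior algebra on two generators.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] The algebra $A$ is connected and semisimple in $\cO$. The Morita dual $\cQ={}_A\cO_A$ is not semisimple.
\item[(b)] Let $R$ be a connected semisimple algebra in a semisimple tensor category $\cS$. Then ${}_R\cS_R$ is a Frobenius tensor category. It fails to be semisimple if and only if there is a tensor functor $F:\cO\to\cS$ with $F(A)\cong R$ as algebras.
\item[(c)] Such a functor $F$ is unique up to isomorphism. It induces a tensor functor $\cQ\to{}_R\cS_R$ that preserves projective objects.
\end{enumerate}
\end{theorem}

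The key step is a universal property of $\cO$: it is freely generated by a Frobenius algebra, not assumed commutative, satisfying $\varepsilon\eta=1$ and $\mu\Delta=0$ (Theorem~\ref{thm:universal}). This property also supplies many fiber functors on $\cO$, which give the following results.

\begin{theorem}\label{thm:modules}
For every non-zero finite-dimensional self-injective algebra $B$, the category of finite-dimensional $B$-modules admits the structure of an indecomposable exact module category over $\cQ$.
\end{theorem}

\begin{theorem}\label{thm:hopf}
There are Hopf algebras $H$ and $H'$ over $\kk$ such that $H$ is cosemisimple, $H'$ is co-Frobenius but not cosemisimple, and the categories of all left modules over $H$ and over $H'$ are monoidally equivalent.
\end{theorem}

The Larson--Radford theorem excludes such a pair in finite dimension. Theorem~\ref{thm:modules} shows that cohomological finite generation, conjectured for finite tensor categories in \cite{EO}, fails for exact module categories over Frobenius tensor categories (Example~\ref{ex:growth}).

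Several ingredients are known.
\begin{itemize}
\item The relation between separable Frobenius algebras and Morita duals goes back to M\"uger \cite{Mu}; see also \cite{FRS,DSPS}.
\item A trivalent presentation of the representations of $\OSp(1|2)$, as the member of dimension $-1$ in the family of $\mathrm{SO}(3)$-type categories, appears in the work of Morrison, Peters and Snyder \cite{MPS}. Theorem~\ref{thm:universal} is its counterpart for Frobenius algebras, and we prove it directly.
\item Mrozinski \cite{Mr} related Hopf algebras with the fusion rules of $\mathrm{SO}(3)$ to separable Frobenius algebras.
\item Among symmetric categories of superexponential growth, a non-semisimple category can have a semisimple category of modules over an \'etale algebra; see \cite{CO,HSS}. These examples are closely related to Theorem~\ref{thm:main}(a).
\end{itemize}
What we add is the interpretation of the $\OSp(1|2)$ point as the universal failure of the Larson--Radford theorem, together with the applications above.

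The scope of these results is limited. We identify the obstruction, but we do not classify all semisimple tensor categories in which it occurs. We also do not settle the Larson--Radford problem for finite-dimensional Hopf algebras in positive characteristic.

\subsection*{Organization of this paper}
Section~\ref{sec:prelim} fixes conventions and states the facts we quote. In Section~\ref{sec:index} we attach to a connected semisimple algebra a scalar, its index, which decides whether the Morita dual is semisimple. In Section~\ref{sec:osp} we construct algebras of index zero and prove Theorem~\ref{thm:main}. Section~\ref{sec:app} treats pivotal and symmetric categories and proves Theorem~\ref{thm:modules}. Theorem~\ref{thm:hopf} is proved in Section~\ref{sec:hopf}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions for tensor categories}
We follow \cite{EGNO}. A tensor category is a locally finite $\kk$-linear abelian rigid monoidal category with bilinear tensor product and $\End(\one)=\kk$. A tensor functor is an exact $\kk$-linear strong monoidal functor. A fiber functor is a tensor functor to the category $\Vect$ of finite-dimensional vector spaces. The left dual of $X$ is written $X^\vee$. A module category is \emph{exact} if the action of any projective object on any object is projective.

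We use the following three facts.
\begin{enumerate}
\item[(F1)] A tensor category is semisimple if and only if $\one$ is projective \cite[Corollary 4.2.13]{EGNO}.
\item[(F2)] A tensor category is Frobenius if and only if it has a non-zero projective object \cite[Theorem 5.7]{SS}.
\item[(F3)] Suppose that a tensor functor $\Res:\cC\to\cC'$ has an exact and faithful right adjoint $I$. Then $R=I(\one)$ is an algebra in $\cC$, and $I$ induces an equivalence of $\cC$-module categories from $\cC'$ to the category $\cC_R$ of right $R$-modules \cite[Proposition 6.1]{BN}. In particular, $I(\Res\,Y)\cong Y\otimes R$.
\end{enumerate}

\subsection{Frobenius algebras}\label{subsec:frob}
A Frobenius algebra in a monoidal category is an algebra $(R,\mu,\eta)$ with a coalgebra structure $(\Delta,\varepsilon)$ such that $\Delta$ is a morphism of $R$-bimodules. Equivalently, it is an algebra with a morphism $\varepsilon:R\to\one$, the \emph{Frobenius form}, such that the pairing $\varepsilon\mu$ makes $R$ self-dual.

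Modules over a Frobenius algebra are the same as comodules. Hence $Y\mapsto R\otimes Y\otimes R$ is both left and right adjoint to the forgetful functor on $R$-bimodules.

A string diagram built from $\mu,\eta,\Delta,\varepsilon$ can be thickened to a shaded surface in the plane. The morphism it represents depends only on the isotopy class of this surface \cite{La}. A shaded disc represents $\varepsilon\eta$, and an empty hole in a shaded strip represents $\mu\Delta$.

\subsection{A Gram determinant}
Let $\NC(n)$ be the set of non-crossing partitions of $\{1,\dots,n\}$, and write $|\pi|$ for the number of blocks of $\pi$. The cardinality of $\NC(n)$ is the Catalan number $C_n$. The Kreweras complement is a permutation of $\NC(n)$ that changes the number of blocks from $|\pi|$ to $n+1-|\pi|$. Thus
\begin{equation}\label{eq:kreweras}
2\sum_{\pi\in\NC(n)}|\pi|=(n+1)C_n\qquad(n\ge1).
\end{equation}

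For $\sigma,\pi\in\NC(n)$, let $\Gamma(\sigma,\pi)$ be the bipartite multigraph whose vertices are the blocks of $\sigma$ and the blocks of $\pi$. It has one edge for each $i\in\{1,\dots,n\}$, joining the two blocks that contain $i$.

\begin{lemma}\label{lem:gram}
Let $n\ge 1$. Put $G_{\sigma\pi}=1$ if $\Gamma(\sigma,\pi)$ is a forest and $G_{\sigma\pi}=0$ otherwise. Then $\det G\ne0$.
\end{lemma}

\begin{proof}
Define $G'$ in the same way, with ``tree'' in place of ``forest''. A forest with $n$ edges has at least $n+1$ vertices, with equality exactly when it is a tree. Suppose that a permutation $\tau$ of $\NC(n)$ contributes to $\det G$. Then $|\tau(\pi)|+|\pi|\ge n+1$ for all $\pi$, and \eqref{eq:kreweras} forces equality for all $\pi$. Hence $\det G=\det G'$.

Taking the boundary of a thickening identifies $\NC(n)$ with the set of non-crossing perfect matchings of $2n$ points. The graph $\Gamma(\sigma,\pi)$ is a tree exactly when the two matchings glue to a single circle. Deleting the last point turns these matchings into the usual basis of the standard module with one through strand over the Temperley--Lieb algebra on $2n-1$ strands. In this basis, $G'$ is the Gram matrix at loop value zero.

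At loop value $q+q^{-1}$, the determinant of that Gram matrix is
\[
\prod_{j=1}^{n-1}\left(\frac{[j+2]_q}{[j]_q}\right)^{e_j},
\qquad [j]_q=\frac{q^j-q^{-j}}{q-q^{-1}},
\]
for certain positive integers $e_j$ \cite[Section 4]{RS}. At $q=\sqrt{-1}$, the rational function $[j+2]_q/[j]_q$ takes the value $-1$ for odd $j$ and $-(j+2)/j$ for even $j$. Thus $\det G'$ is a non-zero integer.
\end{proof}

\section{Morita duals of semisimple tensor categories}\label{sec:index}

In this section, $\cS$ is a semisimple tensor category.

\begin{definition}\label{def:dual}
An algebra $R\in\cS$ is \emph{connected} if $\Hom(\one,R)$ is one-dimensional, and \emph{semisimple} if $\cS_R$ is semisimple. If $R$ has both properties, we call $({}_R\cS_R,\otimes_R)$ a \emph{Morita dual} of $\cS$.
\end{definition}

\begin{lemma}\label{lem:basic}
Let $R\in\cS$ be a connected semisimple algebra. Then the unique morphism $\varepsilon:R\to\one$ with $\varepsilon\eta=\id_\one$ is a Frobenius form, and ${}_R\cS_R$ is a Frobenius tensor category.
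\end{lemma}

\begin{proof}
The object $\one$ occurs once in $R$, so $\varepsilon$ exists and is unique. The right module $R$ is simple, because $\End_R(R)\cong\Hom(\one,R)=\kk$. The pairing $\varepsilon\mu$ gives a non-zero morphism $R\to R^\vee$ of right modules. It is injective, and the two objects have the same length in $\cS$. Hence it is invertible, and $\varepsilon$ is a Frobenius form.

Duality exchanges left and right modules, so the category of left $R$-modules is semisimple too. Every bimodule is therefore a direct summand of a free module on each side. It follows that $\otimes_R$ is exact and that every bimodule has both duals, namely its two one-sided internal Hom objects into $R$. The unit object $R$ has endomorphism algebra $\kk$. Thus ${}_R\cS_R$ is a tensor category.

Finally, the bimodule $R\otimes R$ represents the exact functor $\Hom_{\cS}(\one,-)$. It is thus a non-zero projective object, and (F2) applies.
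\end{proof}

We always equip $R$ with this Frobenius structure. The bimodule endomorphism $\mu\Delta$ of $R$ is then a scalar.

\begin{definition}
The \emph{index} of $R$ is the scalar $\beta(R)$ with $\mu\Delta=\beta(R)\,\id_R$.
\end{definition}

The next lemma is a form of Maschke's theorem; compare \cite{Mu,DSPS}. Recall that $R$ is \emph{separable} if $\mu$ has a section as a morphism of bimodules.

\begin{lemma}\label{lem:maschke}
For a connected semisimple algebra $R\in\cS$, the following are equivalent:
\begin{enumerate}
\item ${}_R\cS_R$ is semisimple.
\item $R$ is separable.
\item $\beta(R)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The multiplication is an epimorphism from the projective bimodule $R\otimes R$ onto the unit object. Hence (1) and (2) are equivalent by (F1).

By the adjunction in Subsection~\ref{subsec:frob}, the space of bimodule morphisms $R\to R\otimes R$ is isomorphic to $\Hom_{\cS}(R,\one)=\kk$. It is therefore spanned by $\Delta$. Thus $\mu$ has a bimodule section exactly when $\beta(R)\neq0$.
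\end{proof}

\section{The supergroup $\OSp(1|2)$}\label{sec:osp}

\subsection{Algebras of index zero}
Let $G$ be an affine algebraic supergroup with even part $G_0$ and Lie superalgebra $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$. Let $z\in G_0(\kk)$ satisfy $z^2=1$ and act on $G$ by the parity automorphism. We write $\Rep(G,z)$ for the tensor category of finite-dimensional representations on which $z$ acts as the parity operator, with even morphisms.

\begin{lemma}\label{lem:super}
Suppose that $\cS=\Rep(G,z)$ is semisimple, and put
\[
R=\Hom_{U(\mathfrak g_0)}(U(\mathfrak g),\kk).
\]
Then $R$ is a connected semisimple algebra in $\cS$, and $\cS_R\simeq\Rep(G_0)$ as $\cS$-module categories. If $\mathfrak g_1\ne0$, then $\beta(R)=0$.
\end{lemma}

\begin{proof}
The restriction functor $\Res:\cS\to\Rep(G_0)$ has the right adjoint
\[
I=\Hom_{U(\mathfrak g_0)}(U(\mathfrak g),-).
\]
By the Poincar\'e--Birkhoff--Witt theorem, $I(W)\cong\Lambda(\mathfrak g_1^*)\otimes W$ as vector spaces, naturally in $W$. Hence $I$ is exact and faithful, and (F3) gives $\cS_R\simeq\Rep(G_0)$.

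A functor with an exact right adjoint preserves projective objects. Thus $\one=\Res\,\one$ is projective in $\Rep(G_0)$, and this category is semisimple by (F1). Moreover, $\Hom(\one,R)\cong\Hom_{G_0}(\kk,\kk)=\kk$. So $R$ is connected and semisimple.

The underlying algebra of $R$ is the exterior algebra $\Lambda(\mathfrak g_1^*)$. If $R$ were separable in $\cS$, this would be a separable $\kk$-algebra, which is impossible when $\mathfrak g_1\neq0$. Lemma~\ref{lem:maschke} now gives $\beta(R)=0$.
\end{proof}

Take $G=\OSp(1|2)$, by which we mean the connected supergroup with $G_0=\SL_2$. Its odd part $\mathfrak g_1$ is the standard two-dimensional representation $V\cong V^*$. The category $\cO=\Rep(G,-1)$ is semisimple \cite{DH}. Let $A\in\cO$ be the algebra given by Lemma~\ref{lem:super}, and put $\cQ={}_A\cO_A$. We have
\begin{equation}\label{eq:resA}
\Res\,A\cong\Lambda(V)=\kk\oplus V\oplus\kk .
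\end{equation}

\begin{remark}\label{rem:Q}
An $A$-bimodule is a left $A$-module in $\cO_A\simeq\Rep(\SL_2)$. Hence, as an abelian category, $\cQ$ is the category of finite-dimensional $\SL_2$-equivariant $\Lambda(V)$-modules. Its simple objects are the symmetric powers $S^jV$. The projective cover $A\otimes A$ of its unit is uniserial with factors $\kk,V,\kk$. The Koszul resolution gives
\[
\Ext^n_{\cQ}(\one,\one)\cong(S^nV)^{\SL_2}=0\qquad(n>0).
\]
\end{remark}

\begin{lemma}\label{lem:catalan}
Every simple object of $\cO$ is a direct summand of a tensor power of $A$. Moreover, $\dim\Hom(\one,A^{\otimes n})=C_n$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Since $\one$ is a summand of $A$, a simple object $Y$ is a summand of $Y\otimes A\cong I(\Res\,Y)$. It is therefore a summand of $I(S^jV)$ for some $j$. By \eqref{eq:resA}, the latter is a summand of $I(\Res\,A^{\otimes j})\cong A^{\otimes(j+1)}$.

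The second assertion is clear for $n=0$. For $n\ge1$, adjunction gives
\[
\Hom(\one,A^{\otimes n})\cong\Hom_{\SL_2}\bigl(\kk,\Lambda(V)^{\otimes(n-1)}\bigr).
\]
The character of $\Lambda(V)$ is $(x^{1/2}+x^{-1/2})^2$. The dimension of the invariants in a representation of $\SL_2$ is the coefficient of $x^0$ in its character minus the coefficient of $x^2$. Here this is
\[
\binom{2n-2}{n-1}-\binom{2n-2}{n-3}=C_n. \qedhere
\]
\end{proof}

\subsection{The universal property}

\begin{theorem}\label{thm:universal}
Let $R$ be a Frobenius algebra in a tensor category $\cC$ such that
\begin{equation}\label{eq:relations}
\varepsilon\eta=\id_\one\qquad\text{and}\qquad\mu\Delta=0 .
\end{equation}
Then there is a tensor functor $F:\cO\to\cC$, unique up to monoidal isomorphism, with $F(A)\cong R$ as Frobenius algebras.
\end{theorem}

\begin{proof}
Let $\cP$ be the strict $\kk$-linear monoidal category freely generated by a Frobenius algebra $a$ subject to \eqref{eq:relations}. By Lemma~\ref{lem:super}, the algebra $A$ satisfies these relations. Hence there is a monoidal functor $\Phi:\cP\to\cO$ with $\Phi(a)=A$. We claim that $\Phi$ is fully faithful. Since $a$ is self-dual, it suffices to consider the spaces $\Hom(\one,a^{\otimes n})$.

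Represent a diagram in such a space by a shaded planar surface. If its boundary contains a closed curve, choose an innermost one. This curve bounds either a shaded disc, which can be erased, or an empty hole, which makes the diagram zero. Repeating this step, we find that every diagram is zero or equal to one without closed boundary curves.

In particular, $\End(\one)$ is spanned by the identity, which settles the case $n=0$. For $n\geq 1$, the space $\Hom(\one,a^{\otimes n})$ is spanned by morphisms $v_\pi$ with $\pi\in\NC(n)$. Here $v_\pi$ places an iterated coproduct of the unit on each block of $\pi$.

Let $w_\sigma:a^{\otimes n}\to\one$ be the mirror image of $v_\sigma$. The surface of $w_\sigma v_\pi$ is a thickening of the planar graph $\Gamma(\sigma,\pi)$. If this graph is a forest, the surface is a union of discs. Otherwise it has a hole, and the procedure above gives zero. Thus
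\[
w_\sigma v_\pi=G_{\sigma\pi}\,\id_\one .
\]
The same equations hold after applying $\Phi$. By Lemma~\ref{lem:gram}, the $C_n$ morphisms $\Phi(v_\pi)$ are linearly independent. By Lemma~\ref{lem:catalan}, they form a basis of $\Hom(\one,A^{\otimes n})$. Since $\Phi$ sends a spanning family to a basis, the claim follows.

The first part of Lemma~\ref{lem:catalan} now shows that $\cO$ is the completion of $\cP$ under finite direct sums and direct summands. The algebra $R$ defines a $\kk$-linear monoidal functor $\cP\to\cC$, and this extends to the completion uniquely up to isomorphism. The extension is exact because $\cO$ is semisimple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Lemmas~\ref{lem:super} and~\ref{lem:maschke}.

The first assertion of (b) is contained in Lemma~\ref{lem:basic}. If ${}_R\cS_R$ is not semisimple, then $\beta(R)=0$ by Lemma~\ref{lem:maschke}. Hence $R$ satisfies \eqref{eq:relations}, and Theorem~\ref{thm:universal} provides $F$.

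Conversely, let $F$ be a tensor functor with an algebra isomorphism $F(A)\cong R$. The morphism $\varepsilon:R\to\one$ is determined by $\varepsilon\eta=\id_\one$, so this is an isomorphism of Frobenius algebras. Hence $\beta(R)=0$, and ${}_R\cS_R$ is not semisimple. The same observation and Theorem~\ref{thm:universal} give the uniqueness in (c).

Since $F$ is exact, it preserves relative tensor products. It therefore induces a tensor functor ${}_A\cO_A\to{}_R\cS_R$. The projective objects of $\cQ$ are the summands of the bimodules $A\otimes Y\otimes A$. These are sent to summands of the projective bimodules $R\otimes F(Y)\otimes R$.
\end{proof}

\section{Applications to Frobenius tensor categories}\label{sec:app}

\subsection{Pivotal and symmetric categories}
The following sufficient condition is essentially due to Fuchs, Runkel and Schweigert \cite[Section 3]{FRS}. We include the short argument.

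\begin{lemma}\label{lem:positive}
Let $\cS$ be a semisimple pivotal tensor category in which every non-zero object has non-zero dimension. Then every Morita dual of $\cS$ is semisimple.
\end{lemma}

\begin{proof}
Let $R$ be a connected semisimple algebra. The Frobenius form and the pivotal structure each identify $R$ with $R^{\vee\vee}$. The two identifications differ by an algebra automorphism of $R$, the Nakayama automorphism \cite{FS}. Taking $\nu$ to be this automorphism or its inverse, according to convention, we have
\[
\dim R=\varepsilon h,\qquad h=\mu(\nu\otimes\id_R)\Delta\eta:\one\to R .
\]
Since $\Delta$ is a bimodule morphism and $\nu$ is multiplicative,
\[
\mu(\nu\otimes h)=\mu(h\otimes\id_R).
\]
As $R$ is connected and $\dim R\ne0$, the morphism $h$ is a non-zero multiple of $\eta$. Hence $\nu=\id_R$ and $\beta(R)=\dim R\neq0$. Now apply Lemma~\ref{lem:maschke}.
\end{proof}

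A tensor category has \emph{moderate growth} if, for each object $X$, the length of $X^{\otimes n}$ grows at most exponentially in $n$.

\begin{corollary}
Let $\cS$ be a finitely generated semisimple symmetric tensor category of moderate growth. Then the following are equivalent:
\begin{enumerate}
\item Every Morita dual of $\cS$ is semisimple.
\item Disregarding its braiding, $\cS$ is tensor equivalent to the representation category of a reductive algebraic group, possibly disconnected.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma~\ref{lem:positive} shows that (2) implies (1). By Deligne's theorem \cite{De}, $\cS\simeq\Rep(G,z)$ for an affine algebraic supergroup $G$. If (1) holds, then $\mathfrak g_1=0$ by Lemmas~\ref{lem:super} and~\ref{lem:maschke}. Thus $\cS\simeq\Rep(G_0)$ as tensor categories, and $G_0$ is reductive because $\cS$ is semisimple.
\end{proof}

\subsection{Exact module categories}
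The following ordinary Frobenius algebra is used in both remaining proofs.

\begin{example}\label{ex:matrix}
Let $D=\mathrm{diag}(\tfrac23,\tfrac23,-\tfrac13)$. Give $M_3(\kk)$ the Frobenius form $\varepsilon(x)=\Tr(Dx)$. In terms of matrix units,
\[
\Delta(1)=\sum_{i,j}D_{jj}^{-1}\,e_{ij}\otimes e_{ji}.
\]
Hence $\varepsilon(1)=\Tr(D)=1$ and $\mu\Delta=\Tr(D^{-1})\,\id=0$. So \eqref{eq:relations} holds.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:modules}]
After a Morita equivalence, we may assume that $B$ is basic, and hence Frobenius. The Frobenius forms make up a non-empty Zariski open subset of $B^*$. We can therefore choose one, say $\varphi$, with $\varphi(1)=1$.

Give $R=M_3(\kk)\otimes B$ the tensor product of the form of Example~\ref{ex:matrix} with $\varphi$. Then $R$ satisfies \eqref{eq:relations}. By Theorem~\ref{thm:universal}, there is a fiber functor $F:\cO\to\Vect$ with $F(A)=R$. The algebras $R$ and $B$ are Morita equivalent, and $\cQ$ acts on finite-dimensional left $R$-modules by
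\[
M\rhd N=F(M)\otimes_RN .
\]

Every right $A$-module in $\cO$ is a summand of a free one, so $F(M)$ is a projective right $R$-module. Also, short exact sequences in $\cQ$ split as sequences of right $A$-modules. Thus the action is exact in both variables.

For $Y\in\cO$, the module
\[
(A\otimes Y\otimes A)\rhd N\cong R\otimes F(Y)\otimes N
\]
is free. Hence $P\rhd N$ is projective for every projective $P\in\cQ$, and the module category is exact. Taking $Y=\one$ shows that every non-zero direct summand of this module category contains $R$. It is therefore indecomposable.
\end{proof}

\begin{example}\label{ex:growth}
The algebra
\[
B=\kk[x,y,z]/(xy,\ xz,\ yz,\ x^2-y^2,\ x^2-z^2)
\]
is Frobenius and Koszul, with Hilbert series $1+3t+t^2$. Hence
\[
\sum_{n\ge0}\dim\Ext^n_B(\kk,\kk)\,t^n=\frac1{1-3t+t^2}.
\]
Thus $\cQ$ has an exact module category with one simple object and exponentially growing Ext groups. On the other hand, the cohomology ring of $\cQ$ is $\kk$ by Remark~\ref{rem:Q}.
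\end{example}

\section{Applications to Hopf algebras}\label{sec:hopf}

Let $F:\cO\to\Vect$ be the fiber functor attached to Example~\ref{ex:matrix}, so that $F(A)=\End(U)$ with $U=\kk^3$. We apply Tannaka reconstruction to the whole Morita context between $\cO$ and $\cQ$. The resulting structure is a Hopf category with two objects in the sense of \cite{BCV}.

\begin{proof}[Proof of Theorem~\ref{thm:hopf}]
Put $A_0=\one$, $A_1=A$, $U_0=\kk$ and $U_1=U$. Let $\cW_{ij}$ be the category of $A_i$-$A_j$-bimodules in $\cO$, so that $\cW_{00}=\cO$ and $\cW_{11}=\cQ$. As in Lemma~\ref{lem:basic}, every object of $\cW_{ij}$ has both duals in $\cW_{ji}$. Define
\[
F_{ij}:\cW_{ij}\to\Vect,\qquad
F_{ij}(M)=U_i^*\otimes_{F(A_i)}F(M)\otimes_{F(A_j)}U_j .
\]
Since $F(A_i)=\End(U_i)$, these functors are exact and faithful. They come with associative and unital isomorphisms
\[
F_{ij}(M)\otimes F_{jl}(N)\cong F_{il}(M\otimes_{A_j}N).
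\]

Let
\[
H_{ij}=\int^{M\in\cW_{ij}}F_{ij}(M)^*\otimes F_{ij}(M).
\]
This is a non-zero coalgebra whose category of finite-dimensional comodules is $\cW_{ij}$. The usual reconstruction argument \cite[Section 5.4]{EGNO} gives two further structures. Tensor products induce associative and unital multiplications $H_{ij}\otimes H_{jl}\to H_{il}$, which are coalgebra maps. Duals induce linear maps $S:H_{ij}\to H_{ji}$ with
\begin{equation}\label{eq:antipode}
x_{(1)}S(x_{(2)})=\varepsilon(x)1_{H_{ii}},\qquad
S(x_{(1)})x_{(2)}=\varepsilon(x)1_{H_{jj}} .
\end{equation}

Put $H=H_{00}$ and $H'=H_{11}$. Then $H$ is cosemisimple. By Theorem~\ref{thm:main}, the comodule category of $H'$ is Frobenius and not semisimple. Hence $H'$ is co-Frobenius \cite[Theorem 6.1]{SS} and not cosemisimple.

We next show that the multiplication map
\begin{equation}\label{eq:morita}
H_{ij}\otimes_{H_{jj}}H_{ji}\longrightarrow H_{ii}
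\end{equation}
is bijective. Choose $t\in H_{ij}$ with $\varepsilon(t)=1$, and define $s(h)=ht_{(1)}\otimes S(t_{(2)})$. By \eqref{eq:antipode}, the map $s$ is a section of \eqref{eq:morita}. For $x\in H_{ij}$ and $y\in H_{ji}$, the product $yt_{(1)}$ lies in $H_{jj}$. Thus
\[
s(xy)=x\otimes yt_{(1)}S(t_{(2)})=x\otimes y ,
\]
and $s$ is the inverse of \eqref{eq:morita}.

It follows that $T=H_{01}\otimes_{H'}(-)$ and $T'=H_{10}\otimes_H(-)$ are mutually inverse equivalences between the two categories of left modules. The comultiplication of $H_{01}$ defines natural maps
\[
T(W\otimes W')\to T(W)\otimes T(W'),\qquad
x\otimes w\otimes w'\mapsto(x_{(1)}\otimes w)\otimes(x_{(2)}\otimes w').
\]
Together with the counit, they make $T$ an oplax monoidal functor. The same holds for $T'$. Since the multiplications are coalgebra maps, the isomorphisms $TT'\cong\id$ and $T'T\cong\id$ given by \eqref{eq:morita} respect these structures. Thus $T$ is an equivalence in the $2$-category of oplax monoidal functors, and such an equivalence is strong monoidal.
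\end{proof}

\begin{remark}
If $K$ is a cosemisimple Hopf algebra with $S^2=\id$, then its comodule category is pivotal with the usual vector space dimensions. By Lemma~\ref{lem:positive}, all its Morita duals are semisimple. The hypothesis cannot be weakened to $S^4=\id$. Indeed, the forgetful functor identifies $\cO$ with the comodule category of a Hopf algebra whose squared antipode is the parity automorphism.
\end{remark}

\end{document}
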